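# The signature of an analytic Gaussian process is exactly as regular as its path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tindel and Unterberger proved that the regularised iterated integrals of analytic fractional Brownian motion converge for every Hurst index. We prove that, for an arbitrary analytic Gaussian process with stationary increments, the iterated integrals of all orders converge locally uniformly if and only if the process is continuous. No Hölder or variation regularity is needed. We also prove a two-sided estimate, uniform in the level and in the spectral measure: level $k$ has size $\omega^k/k!$, where $\omega$ is the modulus of continuity of the path. The equivalence extends to arbitrary compact sets of times. For deterministic holomorphic paths we find the exact threshold, which is a square Dini condition.

## 1. Introduction

### Setting

Let $\Pi=\{\operatorname{Im}z>0\}$. For a piecewise $C^1$ path $x$ in $\mathbb C^d$ put
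$$S^k(x)=\int_{u_1<\dots<u_k}dx_{u_1}\otimes\dots\otimes dx_{u_k}.$$
As in [TU], tensor products are over $\mathbb C$, so integrals mixing $x$ and $\bar x$ are not considered. Tensors carry the Euclidean norm.

For holomorphic $X:\Pi\to\mathbb C^d$, let $\mathbf X^k_{z,w}=S^k(X\circ c)$, where $c$ is a path in $\Pi$ from $z$ to $w$. By Cauchy's theorem and induction on $k$, this does not depend on $c$. The series $\mathbf X=(1,\mathbf X^1,\mathbf X^2,\dots)$ satisfies the shuffle identities and Chen's identity $\mathbf X_{z,u}\otimes\mathbf X_{u,w}=\mathbf X_{z,w}$.

We say that $X$ has a **canonical lift** if every $\mathbf X^k$ extends continuously to $\bar\Pi\times\bar\Pi$. Equivalently, the iterated integrals $\mathbf X^k_{z+i\varepsilon,w+i\varepsilon}$ of the regularisation $X(\cdot+i\varepsilon)$ converge locally uniformly there as $\varepsilon\downarrow0$. The algebraic identities pass to the limit.

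Let $\mu_1,\dots,\mu_d$ be measures on $(0,\infty)$ with $\int\min(1,\lambda^2)\,d\mu_j<\infty$. Let $W^j$ be a complex Gaussian white noise with intensity $\mu_j$:
$$\mathbb E\,W^j(\phi)\overline{W^j(\psi)}=\int\phi\bar\psi\,d\mu_j,\qquad \mathbb E\,W^j(\phi)W^j(\psi)=0 .$$
Unless stated otherwise, the joint law of $W^1,\dots,W^d$ is arbitrary. An **analytic Gaussian process with stationary increments** is a process
$$X^j(z)=W^j(e^{i\lambda z}-1),\qquad z\in\bar\Pi,\quad 1\le j\le d. \tag{1}$$
It is $L^2$-continuous on $\bar\Pi$, and we use its holomorphic version on $\Pi$. For a bounded measurable function $\theta(\lambda)$, let $X_\theta$ have coordinates $W^j(\theta(\lambda)(e^{i\lambda z}-1))$.

Analytic fractional Brownian motion (afBm) $\Gamma$ of index $\alpha\in(0,1)$ is the case of independent coordinates with $d\mu_j=c_\alpha\lambda^{-1-2\alpha}d\lambda$. Measures on the integers give Gaussian Taylor series in $e^{iz}$.

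### Previous results

AfBm was introduced in [U1]. The main theorem of Tindel and Unterberger [TU] concerns $0<\gamma<\alpha<1/2$. It states that the regularised iterated integrals of $\Gamma$ of order $k\le\lfloor1/\alpha\rfloor$ converge in every $L^q$ in the $k\gamma$-Hölder norm. They deduce that equations with holomorphic coefficients have local solutions.

Unterberger [U2] then bounded the variance of each coordinate of $\mathbf\Gamma^k_{s,t}$, for fixed $s,t$, by $(C|t-s|)^{2k\alpha}/k!$. He deduced that linear equations have solutions of finite variance. To my knowledge these are the strongest results for this construction.

The general criteria for canonical Gaussian lifts [CQ, FV, FGGR, GK] require finite $p$-variation for some $p<\infty$. For real fractional Brownian motion they require Hurst index above $1/4$. At or below $1/4$, lifts can be selected by other methods [LV, U3, NT], even stationary and causal ones [X], but no local square-integrable lift exists [CF]. These selections do not give convergence of the unrenormalised iterated integrals.

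### New results

For a compact interval $I\subset\mathbb R$ and $h>0$, define
$$\omega_I(X;h)=\sup\{|X(t)-X(s)|:\ s,t\in I,\ |t-s|\le h\},$$
$$P(I,h)=\{(z,w):\ z,w\in I+i[0,h],\ |\operatorname{Re}(z-w)|\le h\},$$
$$\Omega^k_I(X;h)=\sup_{(z,w)\in P(I,h)}\big(k!\,|\mathbf X^k_{z,w}|\big)^{1/k}.$$
We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$, $1\le q<\infty$.

**Theorem 1.** *A process (1) almost surely has a canonical lift if and only if $(X(t))_{t\in\mathbb R}$ has a continuous version. In that case the following hold for all $I$, all $0<h\le|I|$ and all $q$, with an absolute constant $C$.*

*(a) Almost surely $\Omega^k_I(X;h)\ge\omega_I(X;h)$ for every $k$, and*
$$\Big\|\sup_{k\ge1}\Omega^k_I(X;h)\Big\|_q\le Cd\,\|\omega_I(X;h)\|_q .$$

*(b) If $|\theta|\le1$, then $X_\theta$ almost surely has a canonical lift, and*
$$\Big\|\sup_{P(I,h)}|\mathbf X_\theta^k-\mathbf X^k|\Big\|_q\le\frac{(Cd)^k}{(k-1)!}\,\|\omega_I(X;h)\|_{kq}^{k-1}\,\|\omega_I(X_\theta-X;h)\|_{kq}.$$
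*The right side tends to $0$ along every sequence of such $\theta$ converging pointwise to $1$.*

Part (b) covers the shift $\theta=e^{-\varepsilon\lambda}$ used in [TU], sharp frequency cutoffs, and convolution with smooth compactly supported probability densities. All give the same limit, and every level converges at least as fast as the path.

For example, take $d\mu_j=\lambda^{-1}(\log\lambda)^{-\beta}1_{\lambda>2}\,d\lambda$ with $\beta>1$. Then $\mathbb E|X(t)|^2\asymp(\log1/t)^{1-\beta}$ as $t\downarrow0$. By the Dudley–Fernique criterion [LT], the canonical lift exists exactly when $\beta>2$. These processes have infinite $p$-variation for every finite $p$.

The next theorem also applies to discontinuous processes.

**Theorem 2.** *Suppose that $W=(W^1,\dots,W^d)$ is jointly Gaussian and that $iW$ has the same law as $W$, as it does for independent coordinates. Let $K\subset\mathbb R$ be any compact set. The following are equivalent:*

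- *almost surely, for every $k$, $\mathbf X^k_{s+i\varepsilon,t+i\varepsilon}$ converges uniformly in $s,t\in K$ as $\varepsilon\downarrow0$;*
- *$(X(t))_{t\in K}$ has a continuous version.*

*In particular, at fixed times all iterated integrals converge almost surely, whatever the spectral measures.*

For the deterministic result, let $\rho$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\rho(0)=0$. Let $\mathcal A^\rho$ consist of the maps $\bar\Pi\to\mathbb C^d$ that are holomorphic on $\Pi$ and have modulus of continuity $O(\rho)$ on each compact set. Put
$$\Theta(h)=\Big(\int_0^h\rho(y)^2\,\frac{dy}y\Big)^{1/2}.$$

**Theorem 3.** *Let $d\ge2$. Every map in $\mathcal A^\rho$ has a canonical lift if and only if $\Theta(1)<\infty$.*

*Assume this condition. Let $X,Y\in\mathcal A^\rho$, $z,w\in\bar\Pi$, $h=|z-w|$ and $D=\{\zeta\in\bar\Pi:|\zeta-z|\le3h\}$.*

*(a) If $X$ has modulus at most $\rho$ on $D$, then $|\mathbf X^k_{z,w}|\le(C_d\Theta(h))^k/\sqrt{k!}$.*

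*(b) If $0<\gamma\le1$ and the $\gamma$-Hölder seminorms of $X,Y$ on $D$ are at most $R$, then*
$$|\mathbf X^k_{z,w}|\le\frac{(3R/\gamma)^k}{k!}h^{k\gamma},\qquad|\mathbf X^k_{z,w}-\mathbf Y^k_{z,w}|\le\frac{(3/\gamma)^kR^{k-1}}{(k-1)!}\|X-Y\|_{\gamma;D}\,h^{k\gamma}.$$

Section 7 derives the optimal modulus of continuity for the afBm rough path and recovers the theorem of [TU] with an almost sure rate. It also treats differential equations and non-Gaussian Taylor series.

The three-segment contour used below comes from [U1, TU]. Step 1 of Section 3 is a version of the Paley–Zygmund necessary condition for continuity [K, Ch. 8], and the comparison in Step 3 is of the type used in Chevet's inequality. Lemma 7 adapts Davie's method [D].

## 2. Vertical paths

**Lemma 4.** *Let $X$ be holomorphic on $\Pi$ and let $K\subset\mathbb R$ be compact. Suppose that, for every $k\ge1$,*
$$\sup\{|\mathbf X^k_{t+iy,t+iy'}|:\ t\in K,\ 0<y,y'\le h\}\to0\quad\text{as }h\downarrow0. \tag{2}$$
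*Then each $\mathbf X^k_{s+i\varepsilon,t+i\varepsilon}$ converges uniformly in $s,t\in K$. If (2) holds for every compact interval, then $X$ has a canonical lift.*

*Proof.* Put $T(z)=\mathbf X_{i,z}$, so that $T(t+iy')=T(t+iy)\otimes\mathbf X_{t+iy,t+iy'}$. Fixing a small $y$ shows that each level of $T(t+iy')$ is bounded as $y'\downarrow0$, uniformly on $K$. The same identity then shows that each level is uniformly Cauchy. Finally $\mathbf X_{z,w}=T(z)^{-1}\otimes T(w)$, and each level of this product is a polynomial in finitely many levels of $T(z)$ and $T(w)$. ∎

Let $\mathcal V$ be the vector space of holomorphic $X$ such that, for every compact interval $I$,
$$\sup_{t\in I}\int_0^h|X'(t+iy)|\,dy\to0\quad\text{as }h\downarrow0 .$$
Define the seminorms
$$\Lambda_I(X;h)=2\sup_{t\in I}\int_0^h|X'(t+iy)|\,dy+h\sup_{t\in I}|X'(t+ih)| .$$

Write $\ell(x)$ for the length of a path. If $x,\tilde x$ have length at most $R$, then
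$$|S^k(x)|\le\frac{R^k}{k!},\qquad|S^k(x)-S^k(\tilde x)|\le\frac{R^{k-1}}{(k-1)!}\,\ell(x-\tilde x). \tag{3}$$
The first bound follows by taking norms inside the integral. For the second, do the same after differentiating $S^k(x+s(\tilde x-x))$ in $s\in[0,1]$.

**Lemma 5.** *Every $X\in\mathcal V$ has a canonical lift. For $X,Y\in\mathcal V$ and $(z,w)\in P(I,h)$, writing $\Lambda=\Lambda_I(\cdot\,;h)$,*
$$|\mathbf X^k_{z,w}|\le\frac{\Lambda(X)^k}{k!},\qquad|\mathbf X^k_{z,w}-\mathbf Y^k_{z,w}|\le\frac{\max(\Lambda(X),\Lambda(Y))^{k-1}}{(k-1)!}\,\Lambda(X-Y).$$

*Proof.* Condition (2) follows from (3). The image under $X$ of the contour
$$z\to\operatorname{Re}z+ih\to\operatorname{Re}w+ih\to w$$
has length at most $\Lambda(X)$. Apply (3) for interior points and pass to the boundary by continuity. ∎

## 3. Proof of Theorem 1

We use two standard facts about countable families of centred real Gaussian variables [LT, Ch. 3].

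**(G1) Sudakov–Fernique.** If $\|U_a-U_b\|_2\le\|V_a-V_b\|_2$ for all $a,b$, then $\mathbb E\sup U_a\le\mathbb E\sup V_a$.

**(G2) Concentration.** If $N=\sup|U_a|$ is almost surely finite, then $\mathbb EN<\infty$ and
$$\|N\|_q\le\mathbb EN+C\sqrt q\,\sup_a\|U_a\|_2\le C'\sqrt q\,\mathbb EN.$$

The main point is that continuity on the real line forces all vertical paths to be rectifiable, uniformly in their base point.

**Proposition 6.** *Let $d=1$, let $X$ be continuous on $\mathbb R$, and let $|\theta|\le1$. For $0<h\le|I|$,*
$$\|\Lambda_I(X_\theta;h)\|_q\le C\|\omega_I(X;h)\|_q ,$$
*with an absolute constant $C$.*

*Proof.* The class (1) is invariant under rescaling of time, and increments are stationary. So assume $h=1$ and $I=[0,T]$ with $T\ge1$. Write $\omega=\omega_I(X;1)$ and define
$$G_t=\int_0^1(X(t+u)-X(t))\,du=W(e^{i\lambda t}\kappa(\lambda)),\qquad\kappa(\lambda)=\frac{e^{i\lambda}-1}{i\lambda}-1 .$$
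The function $\kappa$ has no zero on $(0,\infty)$, is asymptotic to $i\lambda/2$ at $0$, and tends to $-1$ at infinity. Hence
$$\lambda e^{-\lambda}\le1-e^{-\lambda}\le\min(1,\lambda)\le C|\kappa(\lambda)| . \tag{4}$$

Put $d\nu=|\kappa|^2d\mu$, $\sigma=\|G_0\|_2$ and $m=\mathbb E\sup_I\operatorname{Re}G$. We have $|G_0|\le\omega$ and $\sup_I|G|\le\omega+\omega_{I+T}(X;1)$. Since $G_0$ is Gaussian and increments are stationary,
$$\sigma\sqrt q\le C\|\omega\|_q,\qquad m\le2\,\mathbb E\omega . \tag{5}$$

Let $s_0^2=\nu((0,2])$, so that $s_0\le\sigma$. For $n\ge1$ let $s_n^2=\nu((2^n,2^{n+1}])$.

*Step 1: $\sum_{n\ge1}s_n\le Cm$.* Let
$$g_n(t)=\operatorname{Re}W\big(e^{i\lambda t}\kappa\,1_{(2^n,2^{n+1}]}\big).$$
These are independent smooth stationary processes. On the $n$-th frequency band, $\lambda2^{-n}\in(1,2]$. Therefore, for an absolute $c_0>0$,
$$\mathbb E\max\{g_n(t),g_n(t+2^{-n})\}=\tfrac12\mathbb E|g_n(2^{-n})-g_n(0)|\ge c_0s_n,\qquad\mathbb E|g_n'(t)|\le2^{n+1}s_n .$$

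Fix an integer $L\ge1$ with $2^{3-L}\le c_0/2$. Take indices $1\le n_1<\dots<n_N$ with gaps at least $L$. Set $t_0=0$, and let $t_j$ be whichever of $t_{j-1}$ and $t_{j-1}+2^{-n_j}$ gives the larger value of $g_{n_j}$. Then $t_N\in[0,1]$. Since $t_{j-1}$ is independent of $g_{n_j}$,
$$\mathbb E\,g_{n_j}(t_j)\ge c_0s_{n_j}.$$

Also $0\le t_N-t_j\le2^{1-n_j-L}$. Thus $|g_{n_j}(t_N)-g_{n_j}(t_j)|$ is at most the integral of $|g'_{n_j}|$ over the two intervals of length $2^{1-n_j-L}$ starting at $t_{j-1}$ and $t_{j-1}+2^{-n_j}$. These intervals are independent of $g_{n_j}$, so the expectation is at most $2^{3-L}s_{n_j}\le c_0s_{n_j}/2$. It follows that
$$\frac{c_0}2\sum_js_{n_j}\le\mathbb E\sum_jg_{n_j}(t_N)\le\mathbb E\sup_{[0,1]}\sum_jg_{n_j}\le m .$$
The last inequality is Jensen's, because $\operatorname{Re}G-\sum_jg_{n_j}$ is centred and independent of the $g_{n_j}$. Let $N\to\infty$ and sum over the residue classes modulo $L$.

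*Step 2: one vertical path.* Let $\ell_t=\int_0^1|X_\theta'(t+iy)|\,dy$. By (4) and Step 1,
$$\mathbb E\ell_0\le\int_0^1\Big(\int\lambda^2e^{-2\lambda y}d\mu\Big)^{1/2}dy\le Cs_0+C\sum_{n\ge1}s_n\int_0^\infty2^{n+1}e^{-2^ny}dy\le C(\sigma+m).$$

*Step 3: all vertical paths.* Let $\Phi$ be the countable set of step functions on $(0,1]$ that vanish near $0$, have rational breakpoints, and take values in $\mathbb Q+i\mathbb Q$ of modulus at most $1$. Then $\ell_t=\sup_{\phi\in\Phi}U(t,\phi)$, where
$$U(t,\phi)=\operatorname{Re}\int_0^1\phi(y)X_\theta'(t+iy)\,dy=\operatorname{Re}W(i\theta e^{i\lambda t}\hat\phi),\qquad\hat\phi(\lambda)=\int_0^1\phi(y)\lambda e^{-\lambda y}dy .$$
Each $U(\cdot,\phi)$ is continuous, so rational $t$ suffice in all suprema.

By (4), $|\hat\phi|\le1-e^{-\lambda}\le C|\kappa|$. This gives $\|U(t,\phi)\|_2\le C\sigma$ and
$$\|U(t,\phi)-U(s,\phi)\|_2\le C\|\operatorname{Re}(G_t-G_s)\|_2 .$$
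Since $|e^{i\lambda s}|=1$, we also have
$$\|U(s,\phi)-U(s,\psi)\|_2=\|U(0,\phi)-U(0,\psi)\|_2 .$$
Let $\tilde G$ be a copy of $G$ independent of $W$. By the last two displays, the increments of $U(t,\phi)$ are dominated in $L^2$ by those of $\sqrt2\,(C\operatorname{Re}\tilde G_t+U(0,\phi))$. By (G1) and Step 2,
$$\mathbb E\sup_{t\in I}\ell_t\le\sqrt2\,(Cm+\mathbb E\ell_0)\le C(\sigma+m).$$

*Step 4: conclusion.* We have $X_\theta'(t+i)=W(i\theta\lambda e^{-\lambda}e^{i\lambda t})$. By (4), its real and imaginary parts have $L^2$ norms at most $C\sigma$, and their increments are dominated by those of $C\operatorname{Re}G$. So (G1) gives $\mathbb E\sup_I|X_\theta'(t+i)|\le C(\sigma+m)$.

Applying (G2) to both terms of $\Lambda_I$ gives $\|\Lambda_I(X_\theta;1)\|_q\le C(m+\sigma\sqrt q)$. Now use (5). ∎

*Proof of Theorem 1.* A canonical lift gives a continuous extension of $X$ to $\bar\Pi$. By $L^2$-continuity this extension is a version of (1).

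Conversely, suppose $X$ is continuous on $\mathbb R$. Summing Proposition 6 over the coordinates gives, for $|\theta|\le1$,
$$\|\Lambda_I(X_\theta;h)\|_q\le Cd\,\|\omega_I(X;h)\|_q . \tag{6}$$
The right side tends to $0$ with $h$, by (G2) and dominated convergence. The supremum in the definition of $\mathcal V$ is monotone in $h$, so $X_\theta\in\mathcal V$ almost surely. By Lemma 5, $X$ and $X_\theta$ have canonical lifts.

The upper bound in (a) follows from Lemma 5 and (6). For the lower bound, the symmetrisation of $\mathbf X^k_{z,w}$ is $(X(w)-X(z))^{\otimes k}/k!$, and symmetrisation does not increase the norm.

The process $X_\theta-X$ is continuous and of the form (1), with intensities $|\theta-1|^2\mu_j$. Hence (6) applies to it with its own modulus on the right. Lemma 5 and Hölder's inequality now give the estimate in (b).

Finally, let $\theta_n\to1$ pointwise and put $Y_n=X_{\theta_n}-X$. Since $\omega_I\le\Lambda_I$, it suffices to show that $\|\Lambda_I(Y_n;h)\|_q\to0$ for every $q$. By (6) with the multiplier $(\theta_n-1)/2$, heights below $\eta$ contribute at most $2Cd\|\omega_I(X;\eta)\|_q$. For small $\eta$ this is small, uniformly in $n$.

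On compact subsets of $\Pi$, the variances of $Y_n'$ tend to $0$ uniformly, by dominated convergence. By Cauchy's formula, the supremum of $|Y_n'|$ on such a set tends to $0$ in $L^q$. This handles the heights in $[\eta,h]$. ∎

## 4. A second-order criterion

In Theorems 2 and 3 the vertical paths may have infinite length. We control them through their first two iterated integrals.

Fix $p=5/2$. For $C^1$ paths $v,x$, put $x_{s,t}=x_t-x_s$ and $B(v,x)_{s,t}=\int_s^tv_{s,u}\otimes dx_u$. With suprema over partitions of an interval $J$, define
$$[x]_J=\Big(\sup\sum|x_{s,t}|^p\Big)^{1/p},\qquad[B]_J=\Big(\sup\sum|B_{s,t}|^{p/2}\Big)^{2/p},$$
$$\|x\|_J=[x]_J+[B(x,x)]_J^{1/2}.$$
The quantities $[x]_J^p$ and $[B]_J^{p/2}$ are continuous and superadditive in $J$. The quantity $\|x\|_J$ is invariant under time reversal and is at most $2\ell(x)$. Direct calculation, with integration by parts for the last inequality, gives
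$$B(v,x)_{s,t}=B(v,x)_{s,u}+B(v,x)_{u,t}+v_{s,u}\otimes x_{u,t}, \tag{7}$$
$$[B(v,x)]_J\le[v]_J\,\ell(x),\qquad[B(x,v)]_J\le[B(v,x)]_J+[v]_J[x]_J . \tag{8}$$

We prove the next estimate because only the complex second level is available to us.

**Lemma 7.** *Let $f_1,\dots,f_d$ be bounded holomorphic vector fields on an open subset $U$ of a complex Banach space, and let $r>0$. There are $c,C>0$ with the following property. If $\|x\|_J\le c$ and the ball of radius $2r$ about the initial point lies in $U$, then the solution of $dy=\sum_jf_j(y)\,dx^j$ exists on $J$ and satisfies $|y_{s,t}|\le C\|x\|_{[s,t]}$.*

*Proof.* Work on an initial interval on which $y$ stays within distance $r$ of its starting point. On that ball the first two derivatives of $f$ are bounded, by Cauchy's estimates.

Write $B=B(x,x)$ and $F(y)(e_i\otimes e_j)=Df_j(y)f_i(y)$. For $\eta>0$ set
$$R_{s,t}=y_{s,t}-f(y_s)x_{s,t}-F(y_s)B_{s,t},\qquad w(s,t)=[x]^p_{[s,t]}+[B]^{p/2}_{[s,t]}+\eta(t-s).$$
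Take $c,\eta$ small enough that $w(J)\le1$. Since $x$ is $C^1$, we have $R_{s,t}=O(|t-s|^2)$. So $M=\sup|R_{s,t}|/w(s,t)^{3/p}$ is finite.

By (7) and the complex linearity of $Df$,
$$R_{s,t}-R_{s,u}-R_{u,t}=\big(f(y_u)-f(y_s)-Df(y_s)f(y_s)x_{s,u}\big)x_{u,t}+\big(F(y_u)-F(y_s)\big)B_{u,t}.$$
The remainder $R$ is bounded by a constant, and $|y_{s,u}|\le Cw(s,u)^{1/p}+|R_{s,u}|$. Taylor's formula therefore bounds the right side by
$$Cw(s,t)^{3/p}+C|R_{s,u}|\,w(s,t)^{1/p}\le C\big(1+Mw(J)^{1/p}\big)w(s,t)^{3/p}.$$

Every partition of $[s,t]$ into $n\ge2$ intervals has an interior point whose neighbours $s',t'$ satisfy $w(s',t')\le2w(s,t)/(n-1)$. Remove such points successively. The resulting errors are summable because $3/p>1$. The sum of $R$ over a partition tends to $0$ with the mesh. Hence $M\le C(1+Mw(J)^{1/p})$.

For small $c,\eta$ this gives $M\le2C$. Letting $\eta\to0$ proves the estimate on $y_{s,t}$. After decreasing $c$, the solution never reaches distance $r$ from its starting point, so it exists on all of $J$. ∎

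Apply the lemma to $f_j(a)=a\otimes e_j$ in the Banach algebra of tensor series with norm $\sum_k|a_k|$, starting at $1$. After scaling, we obtain $c_d\in(0,1]$ such that
$$\|x\|_J\le\varepsilon\quad\Longrightarrow\quad\sum_{k\ge0}(c_d/\varepsilon)^k|S^k(x)|\le2 . \tag{9}$$

For holomorphic $X$, write $x_t(y)=X(t+iy)$. Call $X$ **tame on $K$** if
$$V_K(h):=\sup_{t\in K}\ \sup_{0<a<h}\|x_t\|_{[a,h]}\to0\quad\text{as }h\downarrow0 .$$
By (9), tameness implies (2), so Lemma 4 applies. Elements of $\mathcal V$ are tame on every compact interval.

## 5. Proof of Theorem 2

Constants may now depend on $d$.

**Lemma 8.** *Let $x$ be a centred Gaussian $C^1$ path on $J=[a,b]$. Suppose that a nonatomic measure $\nu$ of mass at most $\delta^2$ satisfies*
$$\mathbb E\Big|\int\phi\,dx\Big|^2\le\int|\phi|^2d\nu$$
*for all bounded measurable scalar $\phi$. Then, for every deterministic $C^1$ path $v$,*
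$$\big\|[x]_J\big\|_q\le C\sqrt q\,\delta,\qquad\big\|[B(v,x)]_J+[B(x,v)]_J\big\|_q\le C\sqrt q\,\delta\,[v]_J .$$

*Proof.* Normalise so that $\delta=1$ and $[v]_J\le1$. Reparametrise $J$ as $[0,1]$ using a multiple of the strictly increasing function
$$u\mapsto\nu([a,u])+[v]^p_{[a,u]}+\frac{u-a}{b-a}.$$
Variations are unchanged. Now $|v_{s,t}|\le C|t-s|^{1/p}$, and the hypothesis gives
$$\|x_{s,t}\|_2\le C|t-s|^{1/2},\qquad\|B(v,x)_{s,t}\|_2\le C|t-s|^{1/2+1/p}.$$

Let $A_n$ and $A_n'$ be the maxima of $|x_{s,t}|$ and $|B(v,x)_{s,t}|$ over dyadic intervals of length $2^{-n}$. Each is a maximum of $2^n$ norms of Gaussian vectors, so
$$\mathbb E\big(2^{n/p}A_n+2^{2n/p}A_n'\big)\le C\sqrt{n+1}\;2^{-n(1/2-1/p)} .$$

An interval with dyadic endpoints is a union of dyadic intervals, with at most two of each length. Together with (7) and continuity, this gives
$$\sup_{s<t}\Big(\frac{|x_{s,t}|}{|t-s|^{1/p}}+\frac{|B(v,x)_{s,t}|}{|t-s|^{2/p}}\Big)\le C\sum_{n\ge0}\big(2^{n/p}A_n+2^{2n/p}A_n'\big).$$
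Thus $\mathbb E[x]_J$ and $\mathbb E[B(v,x)]_J$ are bounded by a constant. Conclude with (8) and (G2). ∎

We also use the following comparison theorem.

**(G3)** Let $(G_t)$ be a finite centred Gaussian family in $\mathbb C^d$. Let $(F_t)$ be random elements of a seminormed space such that, for all $s,t$ and $q\ge1$,
$$\|\,|F_t|\,\|_q\le\sqrt q\,\|G_t\|_2,\qquad\|\,|F_t-F_s|\,\|_q\le\sqrt q\,\|G_t-G_s\|_2 .$$
Then $\|\max_t|F_t|\,\|_2\le C_d\,\mathbb E\max_t|G_t|$.

For real $G$ this is the generic chaining bound [Di, Theorem 3.2] combined with Talagrand's majorising measure theorem [T, Ch. 2]. For vector $G$, apply the real case to the sum of independent copies of its $2d$ real coordinates.

*Proof of Theorem 2.* Necessity of continuity follows from $k=1$. Conversely, suppose $X$ is continuous on $K$. Put
$$G_t=X(t+ih)-X(t),\qquad m_h=\mathbb E\sup_K|G_t|,\qquad\mu=\sum_j\mu_j .$$

We first note that $m_h\to0$ as $h\downarrow0$. Since $|1-e^{-\lambda h}|\le1$, we can apply (G1) to each real coordinate, with pairs $(s,t)\in K^2$ as indices. This gives
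$$\mathbb E\sup_{|s-t|\le\eta}|G_t-G_s|\le C\,\mathbb E\sup_{|s-t|\le\eta}|X(t)-X(s)| .$$
The right side does not depend on $h$ and tends to $0$ with $\eta$. On a fixed finite $\eta$-net of $K$, we have $\|G_t\|_2\to0$ as $h\downarrow0$. Hence $m_h\to0$.

It remains to prove $\mathbb EV_K(h)\le Cm_h$. By monotonicity in $h$, this makes $X$ almost surely tame on $K$. By monotone convergence, it suffices to treat a finite subset of $K$ and a fixed interval $J=[a,h]$ with $a>0$. We omit $J$ from the notation.

*First level.* Let $x$ be $x_t$ or $x_t-x_s$, and correspondingly let $\psi(\lambda)$ be $e^{i\lambda t}$ or $e^{i\lambda t}-e^{i\lambda s}$. By Cauchy–Schwarz in $y$,
$$\mathbb E\Big|\int_J\phi\,dx\Big|^2=\int|\psi|^2\Big|\int_J\phi(y)\lambda e^{-\lambda y}dy\Big|^2d\mu\le\int_J|\phi|^2d\nu,$$
where
$$\frac{d\nu}{dy}=\int|\psi|^2(1-e^{-\lambda h})\lambda e^{-\lambda y}\,d\mu .$$
The mass of $\nu$ is at most $\int|\psi|^2(1-e^{-\lambda h})^2d\mu$. This equals $\|G_t\|_2^2$ or $\|G_t-G_s\|_2^2$ respectively. Lemma 8 and (G3) give
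$$\|M\|_2\le Cm_h,\qquad M:=\max_t[x_t].$$

*Second level, with independent factors.* Let $(\tilde x_t)$ be an independent copy of $(x_t)$, with corresponding maximum $\tilde M$. With the convention $0/0=0$, set
$$F_t=\frac{B(x_t,\tilde x_t)}{M+\tilde M}.$$
Then
$$[F_t-F_s]\le\frac{[B(x_t-x_s,\tilde x_t)]}{\tilde M}+\frac{[B(x_s,\tilde x_t-\tilde x_s)]}{M}.$$
Condition on $\tilde x$ in the first term and on $x$ in the second. Lemma 8 gives $\|[F_t-F_s]\|_q\le C\sqrt q\,\|G_t-G_s\|_2$. In the same way $\|[F_t]\|_q\le C\sqrt q\,\|G_t\|_2$. By (G3) and Cauchy–Schwarz,
$$\mathbb E\max_t[B(x_t,\tilde x_t)]\le\|M+\tilde M\|_2\,\big\|\max_t[F_t]\big\|_2\le Cm_h^2 . \tag{10}$$

*Decoupling.* For $j\in\mathbb Z/4\mathbb Z$ let $x^{(j)}=(x+i^j\tilde x)/\sqrt2$. Since $i^j\tilde x$ has the law of $\tilde x$, each pair $(x^{(j)},x^{(j+2)})$ consists of two independent copies of the family $x$. Complex bilinearity gives
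$$2B(x_t,x_t)=\sum_{j\in\mathbb Z/4\mathbb Z}B\big(x^{(j)}_t,x^{(j+2)}_t\big).$$
So (10) implies $\mathbb E\max_t[B(x_t,x_t)]\le Cm_h^2$. Together with the bound on $M$, this proves $\mathbb EV_K(h)\le Cm_h$. ∎

## 6. Proof of Theorem 3

*Sufficiency.* Consider a vertical path $x(y)=X(z+iy)$ in a region where $X$ has modulus at most $\rho$. Cauchy's estimate on the disc of radius $y$ gives $|x'(y)|\le\rho(y)/y$. Also $|x(y)-x(s)|\le\rho(y)$ for $0<s<y$. Consequently
$$\max\big(\tfrac12|x_{s,t}|^2,\ |B(x,x)_{s,t}|\big)\le\int_s^t|x(y)-x(s)|\,|x'(y)|\,dy\le\int_s^t\rho(y)^2\frac{dy}y .$$
The right side is additive in the interval and $p>2$. Hence
$$\|x\|_J\le3\Big(\int_J\rho(y)^2\frac{dy}y\Big)^{1/2}. \tag{11}$$
If $\Theta(1)<\infty$, every $X\in\mathcal A^\rho$ is therefore tame on compact intervals, and so has a canonical lift.

*The estimates.* Use the contour $z\to z+ih\to w+ih\to w$, approaching boundary endpoints from above. The image of the middle segment has length at most $\rho(h)$. By concavity, $\rho(h)\le\sqrt2\,\Theta(h)$.

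For (a), put $\varepsilon=3\Theta(h)/\sqrt k$. By (11), each vertical leg splits into $k$ pieces with $\|x\|_J\le\varepsilon$. The weighted norm in (9) is submultiplicative. It is at most $2^k$ for each vertical leg, and at most $e^k$ for the middle segment by (3). Thus $|\mathbf X^k_{z,w}|\le(4e\varepsilon/c_d)^k$. Since $k!\le k^k$, this proves (a).

For (b), Cauchy's estimate bounds the length of the image of the contour by
$$(2/\gamma+1)\|X\|_{\gamma;D}\,h^\gamma\le(3/\gamma)\|X\|_{\gamma;D}\,h^\gamma .$$
The same holds for $Y$ and $X-Y$. Apply (3).

*Necessity.* Suppose $\Theta(1)=\infty$. Replacing $\rho(y)$ by $\rho(\min(y,1))$, assume that $\rho$ is bounded. Define, holomorphically on $\mathbb C\setminus(-\infty,0]$,
$$F(\zeta)=\int_0^\infty\rho(s)\,\chi(\zeta/s)\,\frac{ds}s,\qquad\chi(u)=\frac{u^2}{(1+u)^4}.$$
For $\operatorname{Re}u\ge0$ we have $|\chi(u)|\le\min(|u|^2,|u|^{-2})$ and $|u\chi'(u)|\le2|\chi(u)|$. Concavity gives $\rho(s)\le\rho(|\zeta|)\max(1,s/|\zeta|)$. Therefore
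$$|F(\zeta)|+|\zeta F'(\zeta)|\le C\rho(|\zeta|)\qquad(\operatorname{Re}\zeta\ge0,\ \zeta\ne0).$$
Restricting the integral to $s\ge y$ shows that $F(y)\ge c\rho(y)$ for $y>0$.

With $\zeta=-iz$, set
$$X(z)=\big(F(\zeta)\zeta^{i},\,F(\zeta)\zeta^{-i},\,0,\dots,0\big),\qquad X(0)=0 .$$
Since $|\zeta^{\pm i}|\le e^{\pi/2}$, we have $|X(z)|+|zX'(z)|\le C\rho(|z|)$.

To check that $X\in\mathcal A^\rho$, let $|z'|\le|z|$. If $|z-z'|\ge|z|/2$, use the bound on $X$. Otherwise the segment $[z,z']$ stays at distance at least $|z-z'|$ from $0$. Then use the bound on $X'$ and the fact that $\rho(r)/r$ is nonincreasing. In both cases $|X(z)-X(z')|\le C\rho(|z-z'|)$.

Finally,
$$X^1dX^2-X^2dX^1=-2iF(\zeta)^2\,\frac{d\zeta}\zeta .$$
Integrating along $i\varepsilon\to i\to1+i\varepsilon$ gives
$$\mathbf X^2_{i\varepsilon,1+i\varepsilon}(1,2)-\mathbf X^2_{i\varepsilon,1+i\varepsilon}(2,1)=-2i\int_\varepsilon^1F(y)^2\frac{dy}y+O(1).$$
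This diverges as $\varepsilon\downarrow0$. ∎

Multiplying this example by one complex Gaussian variable gives a continuous holomorphic Gaussian process with no canonical lift. So stationarity of increments cannot be dropped from Theorem 1.

## 7. Consequences

**Corollary 9 (afBm).** *Let $\alpha\in(0,1)$. The constants in (a) and (b) depend only on $\alpha$ and $d$.*

*(a) For $0<h\le1$ and all $k,q\ge1$,*
$$\big\|\Omega^k_{[0,1]}(\Gamma;h)\big\|_q\asymp\Big\|\sup_{n\ge1}\Omega^n_{[0,1]}(\Gamma;h)\Big\|_q\asymp h^\alpha\sqrt{q+\log(1/h)} .$$

*(b) Almost surely, for all sufficiently close distinct $s,t\in[0,1]$ and all $k$ simultaneously,*
$$|\mathbf\Gamma^k_{s,t}|\le\frac1{k!}\Big(C|t-s|^\alpha\sqrt{\log(1/|t-s|)}\Big)^k .$$
*This is optimal up to the value of $C$.*

*(c) For $0<\gamma<\alpha$, level $k$ of the lift of $\Gamma(\cdot+i\varepsilon)$ converges in the $k\gamma$-Hölder norm on compact subsets of $\bar\Pi$. The error is $O(\varepsilon^{\alpha-\gamma}\sqrt{\log(1/\varepsilon)})$, almost surely and in every $L^q$.*

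*Proof.* The real and imaginary parts of the coordinates of $\Gamma$ are multiples of fractional Brownian motion. The classical estimate $\|\omega_{[0,1]}(\Gamma;h)\|_q\asymp h^\alpha\sqrt{q+\log(1/h)}$ and Theorem 1(a) give (a).

For (b), apply Markov's inequality with $h=2^{-n}$ and $q=n$, and then the Borel–Cantelli lemma. Optimality follows from $|\mathbf\Gamma^k_{s,t}|\ge|\Gamma(t)-\Gamma(s)|^k/k!$ and Lévy's modulus for fractional Brownian motion.

For (c), formula (1) gives $\|\Gamma(z)-\Gamma(w)\|_2\le C|z-w|^\alpha$ on $\bar\Pi$. By Dudley's theorem and (G2), on compact sets $\Gamma$ has modulus $Nr^\alpha\sqrt{\log(1/r)}$ for small $r$, where $N$ has all moments. An increment of $\Gamma(\cdot+i\varepsilon)-\Gamma$ is bounded by twice this modulus at $r=\min(\varepsilon,|z-w|)$. Hence
$$\|\Gamma(\cdot+i\varepsilon)-\Gamma\|_\gamma\le CN\varepsilon^{\alpha-\gamma}\sqrt{\log(1/\varepsilon)}$$
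for small $\varepsilon$. Apply Theorem 3(b). ∎

**Corollary 10 (differential equations).** *Let $X$ be almost any path of a continuous process (1), or let $X\in\mathcal A^\rho$ with $\Theta(1)<\infty$. Let $f_0,\dots,f_d$ be holomorphic vector fields near $a\in\mathbb C^n$. On a neighbourhood of $0$ in $\bar\Pi$ there is a continuous $Y$, holomorphic in the interior, such that*
$$Y'=f_0(Y)+\sum_jf_j(Y)\,(X^j)',\qquad Y(0)=a .$$
*It is unique as a germ. Near $0$ it is the uniform limit of the solutions driven by $X(\cdot+i\varepsilon)$ and started at $a$.*

*In the Gaussian case, the matrix equation $Y'=\sum_jA_jY(X^j)'$, $Y(0)=\mathrm{Id}$, has a solution on all of $\bar\Pi$. The supremum of $\log\|Y\|$ on any compact set has a Gaussian upper tail.*

*Proof.* In both cases $X$ is tame on compact intervals. By (8), it remains so after adjoining the coordinate $z$. We may therefore omit $f_0$.

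Choose $r$ so that the fields are bounded and holomorphic on $|y-a|<6r$. Let $Q_h=[-h,h]+i[0,h]$. By Cauchy's estimate and continuity of $X$, the image of the top side of $Q_h$ has length tending to $0$ with $h$. Also $V_{[-h,h]}(h)\to0$.

For small $h$ and $|b-a|<3r$, use Lemma 7 to solve the equation from the value $b$ at $ih$, first along the top side and then down each vertical line. This gives $\Phi_z(b)$ with $|\Phi_z(b)-b|\le r/2$. By local existence, uniqueness and holomorphic dependence for holomorphic differential equations, $\Phi$ is holomorphic in $(z,b)$ in the interior and solves the equation. By Lemma 7 and tameness, it converges uniformly as $\operatorname{Im}z\downarrow0$. So it extends continuously to $Q_h$, holomorphically in $b$.

Cauchy's estimate shows that $b\mapsto\Phi_z(b)-b$ is $\frac12$-Lipschitz on $|b-a|\le2r$. By the contraction principle, $\Phi_z(b)=a$ has a unique solution $b(z)$ in that ball, and $b(z)$ is continuous in $z$. Put $Y(z)=\Phi_z(b(0))$. The regularised solutions are $\Phi_{z+i\varepsilon}(b(i\varepsilon))$, and they converge to $Y$ uniformly on $Q_{h/2}$.

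Any other solution $\tilde Y$ satisfies $|\tilde Y(ih)-a|\le2r$ for small $h$. For such $h$ it equals $\Phi_z(\tilde Y(ih))$ on $Q_h$, and $\tilde Y(0)=a$ forces $\tilde Y(ih)=b(0)$. This proves uniqueness.

For the linear equation, take the Chen series
$$Y(z)=\sum_{k\ge0}\ \sum_{j_1,\dots,j_k}A_{j_k}\cdots A_{j_1}\mathbf X^k_{0,z}(j_1,\dots,j_k).$$
Let $0\in I$ and $|A|^2=\sum_j\|A_j\|^2$. By Lemma 5, the series converges uniformly on $I+i[0,|I|]$, and there $\log\|Y\|\le|A|\,\Lambda_I(X;|I|)$. By (6) and (G2), the right side has $L^q$ norm $O(\sqrt q)$. ∎

**Corollary 11 (non-Gaussian coefficients).** *Let $v_1,v_2,\dots$ be independent symmetric random vectors in $\mathbb C^d$. Suppose that, almost surely, $f(\zeta)=\sum v_n\zeta^n$ converges in the unit disc and extends continuously to its closure. Then almost surely $f(e^{iz})$ belongs to $\mathcal V$, and so has a canonical lift.*

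*Proof.* Work with one coordinate. Insert independent signs $\epsilon_n$, which does not change the law, and condition on the $v_n$. This reduces the claim to $\sum\epsilon_na_ne^{inz}$ with deterministic $a_n$.

By the theorem of Marcus and Pisier [MP], a Rademacher Fourier series is almost surely continuous if and only if the Gaussian series with the same coefficients is. Thus (6) applies to $\sum\xi_na_ne^{inz}$, where the $\xi_n$ are independent standard complex Gaussians.

Take $\epsilon_n=\operatorname{sign}\operatorname{Re}\xi_n$. Then $\mathbb E[\xi_n\mid\epsilon]=c\,\epsilon_n$ with $c>0$. By Jensen's inequality, the expectation of the seminorm $\Lambda_I(\cdot\,;h)$ for the Rademacher series is at most $c^{-1}$ times that for the Gaussian series. The latter tends to $0$ with $h$. ∎
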